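# Hypergeometric τ-Functions of Higher Rank for the Elliptic Painlevé System of Type $E_8^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hypergeometric τ-functions of the elliptic Painlevé system correspond to the value $t=q$ of the coupling in the elliptic Selberg integral. We extend the construction to general $t$. For $k\le5$, the $k$-fold Selberg integral is the first level of a unique $W(E_7)$-invariant solution of a system of $(k+2)$-term bilinear equations on the $E_8$ lattice. This solution lies in a family whose $n$-th level is a polynomial of degree $n$ in the initial data. The case $k=1$ is the known one, and for $k=2$ we give a Pfaffian formula for every level.

## 1 Introduction

The elliptic Painlevé system of type $E_8^{(1)}$ stands at the top of Sakai's classification [1], and the $q$-Painlevé systems are its degenerations. Its τ-functions satisfy three-term bilinear equations on the $E_8$ lattice [2, 3]. A τ-function is called hypergeometric if it vanishes on one side of a hyperplane.

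Masuda constructed such functions for the $q$-Painlevé systems of types $E_7^{(1)}$ and $E_8^{(1)}$ [4, 5]. They are products at level $0$, hypergeometric functions at level $1$, and Casorati determinants of order $n$ at level $n$. The elliptic case is due to Rains [6] and Noumi [7], and lens versions are given in [8, 9].

The elliptic determinants are the case $t=q$ of the elliptic Selberg integral
$$
I(u)=\frac1{k!}\int\prod_{1\le i<j\le k}\frac{\Gamma(tw_i^{\pm}w_j^{\pm})}{\Gamma(w_i^{\pm}w_j^{\pm})}\prod_{i=1}^k d\mu_u(w_i),\qquad
d\mu_u(w)=\frac{(p;p)_\infty(q;q)_\infty}{4\pi\sqrt{-1}}\,\frac{\prod_{r=0}^7\Gamma(u_rw^{\pm})}{\Gamma(w^{\pm2})}\frac{dw}{w}. \tag{1.1}
$$
This integral has $W(E_7)$ symmetry for every $t$ [10]. Rains [6] obtained bilinear recurrences at three values: three-term ones for $t=q$, and four-term ones for $t=q^{1/2},q^2$. For general $t$ he obtained linear recurrences with $k+2$ terms.

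We show that these linear recurrences are the first level of the bilinear system
$$
\sum_{i\in J}\frac{\tau(x+\delta a_i)\,\tau(x-\delta a_i)}{\prod_{j\in J\setminus\{i\}}[(a_i+a_j|x)]\,[(a_i-a_j|x)]}=0,\qquad |J|=k+2, \tag{1.2}
$$
which we call the system of rank $k$. Rank one is the elliptic Painlevé system, and rank two is Rains's four-term system. The results are the following.

- For $1\le k\le5$, there is a unique hypergeometric τ-function of rank $k$ with an explicit product at level $0$ and the integral (1.1) at level $1$. It is $W(E_7)$-invariant (Theorem 6.1(1)).
- It belongs to a family with $k+1$ linear parameters at level $1$. Level $n$ is a homogeneous polynomial of degree $n$ in these parameters (Theorem 6.1(2)).
- For $k=2$, level $n$ is an explicit Pfaffian of order $2n$ (Theorem 7.1). Rains's solution for $t=q^{1/2}$ is one member of this family.

For $k\ge2$ the coupling $t$ is a new continuous parameter, and it removes the usual restriction to a reflection hyperplane. For $k=3,4,5$ the result holds for generic $p,t$, and we have a recursion but no closed formula. We work only at the elliptic level and do not carry out the degenerations.

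The decomposition into levels, and the method of deriving one type of bilinear equation from another, come from [4, 7]. The Pfaffian identities are used as in [6]. The closest work to Section 7, besides [6], is the study of the Littlewood kernel in [11, Section 6]. We claim no priority for the kernel of our Pfaffian or for Corollary 7.2.

Section 2 defines the system, and Section 3 proves a recursion theorem for it. Sections 4 and 5 construct levels $0$ and $1$. The main theorem is proved in Section 6, and the Pfaffian formula in Section 7.

## 2 The bilinear system of rank $k$

### 2.1 Theta functions

Put $e(z)=e^{2\pi\sqrt{-1}z}$. Let $p=e(\varpi)$, $q=e(\delta)$ and $t=e(\kappa)$ lie in the unit disc. We use
$$
\theta_p(w)=\prod_{i\ge0}(1-p^iw)(1-p^{i+1}/w),\qquad
\Gamma(w)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/w}{1-p^iq^jw},
$$
$$
\Gamma^+(w)=\prod_{i,j,l\ge0}(1-p^iq^{j+l}w)(1-p^{i+1}q^{j+l+2}/w).
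$$
These satisfy $\theta_p(p/w)=\theta_p(w)$ and
$$
\Gamma(qw)=\theta_p(w)\Gamma(w),\quad \Gamma(pw)=\theta_q(w)\Gamma(w),\quad \Gamma^+(qw)=\Gamma(w)\Gamma^+(w),\quad \Gamma^+(pq^2/w)=\Gamma^+(w). \tag{2.1}
$$
A double sign denotes the product over both signs. Set
$$
[z]=e(-z/2)\theta_p(e(z)),\qquad \psi_p(w,w')=w^{-1}\theta_p(ww'^{\pm}).
$$
Then $[z]$ is odd, $\psi_p(e(z),e(z'))=[z\pm z']$, and $1/\Gamma(w^\pm w'^\pm)=\psi_p(w,w')\psi_q(w,w')$.

Let $\mathcal T_k$ be the space of even entire functions $F$ with
$$
F(z+1)=F(z),\qquad F(z+\varpi)=e(-k(2z+\varpi))F(z).
$$
It consists of the forms of degree $k$ in a basis of the two-dimensional space $\mathcal T_1$. Up to a constant, $[z\pm z']$ is the determinant of the values of this basis at $z$ and $z'$.

Suppose that $[z_i\pm z_j]\ne0$ for $i\neq j$. By Lagrange interpolation, given quantities $F_i$ are the values $F(z_i)$ of some $F\in\mathcal T_k$ if and only if
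$$
\sum_{i\in J}\frac{F_i}{\prod_{j\in J\setminus\{i\}}[z_i\pm z_j]}=0\qquad\text{whenever }|J|=k+2. \tag{2.2}
$$

### 2.2 The τ-functions

Let $v_0,\dots,v_7$ be the standard orthonormal basis of $V=\mathbb C^8$, and put $\phi=\frac12\sum v_r$. The $E_8$ lattice $L$ is generated by $\phi$ and the $v_r\pm v_s$.

A *frame* is a set $\{\pm a_1,\dots,\pm a_8\}$ with the $a_i$ orthonormal and $2a_i,\ a_i\pm a_j\in L$. Every unit vector in $\frac12L$ lies in exactly one frame [7, Section 1]. Given a frame and a point $x$, called the *centre*, we write $z_i=(a_i|x)$.

**Definition 2.1.** A function $\tau$ is a *τ-function of rank $k$* if, for every frame and centre, there is an $F\in\mathcal T_k$ such that
$$
\tau(x\pm\delta a_i)=F(z_i)\qquad(i=1,\dots,8). \tag{2.3}
$$

By (2.2), this is the system (1.2). A product of $k$ τ-functions of rank one is a τ-function of rank $k$.

## 3 A family of seven-dimensional lattices and the bilinear equations

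Define the level of $x\in V$ by
$$
\nu(x)=\frac{(\phi|x)-\varpi+(k-1)\kappa}{\delta},\qquad D_n=\{x\mid\nu(x)=n\}.
$$
We fix $\delta$ and regard $x,\kappa,\varpi$ as variables. Let $K$ be the field of meromorphic functions of $(x,\kappa,\varpi)$ with $x\in D_0$.

For $x\in D_0$, put $O=x+\delta L$ and $O_n=O\cap D_n$. In this section $x$ may be a generic point or a variable. The function $\tau$ may take values in any field containing the coefficients of (1.2).

Let $L_0=L\cap\phi^\perp$ be the $E_7$ lattice. Its Weyl group $W=W(E_7)$ is generated by $\mathfrak S_8$ and the reflection $\rho$ in $\frac12(v_0+\dots+v_3-v_4-\dots-v_7)$. The group $W$ is transitive on ordered pairs $(\beta,\gamma)$ of roots of $L_0$ with $(\beta|\gamma)=1$. These pairs are the edges of a connected graph on the roots.

The frames form two $W$-orbits [7, Section 3]. After a choice of signs, they are as follows.

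- Type I: $(\phi|a_i)=\frac12$ for all $i$. An example is $\{\pm v_r\}$, which is stable under $\mathfrak S_8$.
- Type II: $(\phi|a_i)=0$ for $i\le6$, and $a_7,a_8=\frac12(\phi\pm\beta)$ for a root $\beta$ of $L_0$. We call $a_1,\dots,a_6$ *horizontal*.

We write $(\mathrm I)_{n+1/2}$ for the equations (2.3) of type I centred on $D_{n+1/2}$. They involve levels $n$ and $n+1$. We write $(\mathrm{II})_n$ for those of type II centred on $D_n$. They involve levels $n-1$, $n$ and $n+1$.

A *nonet* is a system $b_1,\dots,b_9\in V$ with $(b_i|b_i)=8/9$ and $(b_i|b_j)=-1/9$, such that the roots of $L$ are the $b_i-b_j$ and the $\pm(b_i+b_j+b_l)$. This is the usual $A_8$ description of $E_8$.

Take $y$ with $y+\delta b_1\in O$, and put $\xi_i=(b_i|y)-\delta/9$. For each $i$, the vectors $\pm(b_j+b_i/2)$ with $j\ne i$ form a frame, which we centre at $y-\delta b_i/2$. For this frame, $z_j-z_l=\xi_j-\xi_l$ and $z_j+z_l=\xi_i+\xi_j+\xi_l$.

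Let $N\subset\{1,\dots,9\}$ have $k+3$ elements. For $i\in N$, the left-hand side of (1.2) for the $i$-th frame and the index set $N\setminus\{i\}$ is
$$
H_i=\sum_{j\in N\setminus\{i\}}\frac{\tau(y+\delta b_j)\,\tau(y-\delta b_i-\delta b_j)}{\prod_{l\in N\setminus\{i,j\}}[\xi_j-\xi_l][\xi_i+\xi_j+\xi_l]}.
$$

**Lemma 3.1.** *Every function $\tau$ satisfies*
$$
\sum_{i\in N}\frac{\tau(y+\delta b_i)\,H_i}{\prod_{l\in N\setminus\{i\}}[\xi_i-\xi_l]}=0. \tag{3.1}
$$

*Proof.* The term indexed by $(i,j)$ is
$$
\frac{\tau(y+\delta b_i)\,\tau(y+\delta b_j)\,\tau(y-\delta b_i-\delta b_j)}{[\xi_i-\xi_j]\prod_{l\in N\setminus\{i,j\}}[\xi_i-\xi_l][\xi_j-\xi_l][\xi_i+\xi_j+\xi_l]}.
$$
It changes sign when $i$ and $j$ are exchanged. ∎

In every application below, the denominators come from roots other than $\pm\phi$. They are therefore nonzero.

**Proposition 3.2.** *Let $1\le k\le5$. Suppose that $\tau$ is given on $O_{m-1}\cup O_m$, has no zero on $O_{m-1}$, and satisfies $(\mathrm I)_{m-1/2}$. Then $\tau$ has a unique extension to $O_{m+1}$ satisfying $(\mathrm{II})_m$. This extension satisfies $(\mathrm I)_{m+1/2}$.*

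*Proof.* Since $W(E_8)$ is transitive on roots, there is a nonet with $\phi=-(b_7+b_8+b_9)$. Take $y$ with $y+\delta b_1\in O_m$. Then $y+\delta b_j\in O_{m-1}$ for $j=7,8,9$. The $i$-th frame gives equations of type $(\mathrm I)_{m-1/2}$ for $i\le6$. It gives equations of type $(\mathrm{II})_m$ for $i\geq7$, with horizontal indices $1,\dots,6$.

*Step 1: the horizontal products.* If $k\le4$, take $N=J\cup\{9\}$ with $J\subset\{1,\dots,6\}$ and $|J|=k+2$. We have $H_j=0$ for $j\in J$, so (3.1) gives $H_9=0$. Hence the six horizontal products are values of some $F\in\mathcal T_k$. For $k=5$ this is automatic. In both cases $F$ is unique, because $k+1\le6$. Moving the nonet by $W$ and varying $y$ covers all frames and centres of type $(\mathrm{II})_m$.

*Step 2: the values on $O_{m+1}$.* Let $X\in O_{m+1}$, let $\beta$ be a root of $L_0$, and put $a=\frac12(\phi+\beta)$. Let $F$ be the function of Step 1 for the frame of $a$ and the centre $X-\delta a$. Then $(\mathrm{II})_m$ requires
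$$
\tau(X)\,\tau(X-\delta\phi-\delta\beta)=F\big((a|X-\delta a)\big). \tag{3.2}
$$
This determines $\tau(X)$, and we must show that the value does not depend on $\beta$.

Take $X=y-\delta b_7-\delta b_9$ and $N=J\cup\{7,9\}$, with $J\subset\{1,\dots,6\}$ and $|J|=k+1$. The equation $H_9=0$ is (3.2) for $\beta=b_8-b_7$. The equation $H_7=0$ is (3.2) for $\gamma=b_8-b_9$. Since $H_j=0$ for $j\in J$, the identity (3.1) shows that these two equations are equivalent.

Here $(\beta|\gamma)=1$. By transitivity and connectedness, all roots give the same value. Thus $(\mathrm{II})_m$ holds.

*Step 3: the next equations of type I.* Now take a nonet with $\phi=b_8-b_9$, and take $y\in O_m-\delta b_1$. The $j$-th frame is of type $(\mathrm{II})_m$ for $j\le7$. The ninth is of type $(\mathrm I)_{m+1/2}$, and $y+\delta b_9\in O_{m-1}$.

For $N=J\cup\{9\}$ with $J\subset\{1,\dots,7\}$ and $|J|=k+2$, the identity (3.1) gives $H_9=0$. The group $W$ is transitive on frames of type I with one marked pair $\pm a_i$. So every equation (1.2) of type $(\mathrm I)_{m+1/2}$ arises in this way. ∎

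## 4 The construction of the τ-functions on $D_0$

We impose the boundary condition $\tau=0$ on $D_n$ for $n<0$, and write $\tau_n=\tau|_{D_n}$. For $x\in V$ put
$$
u_r=e(x_r),\qquad T_r=e\big(x_r+\tfrac12(1-\nu(x))\delta\big),\qquad
G(x)=\prod_{j=0}^{k-1}\ \prod_{0\le r<s\le7}\Gamma^+(t^jT_rT_s).
$$
The translation of $x$ by $\delta a$ multiplies $T_rT_s$ by $q^{(v_r+v_s-\phi|a)}$. We call $\{0,1,2,3\}$ and $\{4,5,6,7\}$ the two *blocks*. The symbol $\prod'$ denotes a product over pairs $r<s$ in the same block.

**Lemma 4.1.** *For $x\in D_n$ with $n\ge0$,*
$$
G(\rho x)=G(x)\prod_{j=0}^{k-1}\prod_{l=0}^{n-1}{\prod}'\,\Gamma(t^jq^lT_rT_s).
$$

*Proof.* The reflection fixes $T_rT_s$ when $r$ and $s$ lie in different blocks. It sends $T_0T_1$ to $pq^{2-n}t^{1-k}/T_2T_3$, and acts in the same way on the other pairs within a block. By (2.1), $\Gamma^+(t^jT_0T_1)$ becomes $\Gamma^+(q^nt^{k-1-j}T_2T_3)$. Now apply $\Gamma^+(qw)=\Gamma(w)\Gamma^+(w)$. ∎

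We use the following frame of type II:
$$
\begin{gathered}
a_1=\tfrac12(v_4+v_5-v_6-v_7),\quad a_2=\tfrac12(v_4-v_5+v_6-v_7),\quad a_3=\tfrac12(v_4-v_5-v_6+v_7),\\
a_7=\tfrac12(v_0+v_1+v_2+v_3),\qquad a_8=\tfrac12(v_4+v_5+v_6+v_7).
\end{gathered}\tag{4.1}
$$
The vectors $a_4,a_5,a_6$ are obtained from $a_1,a_2,a_3$ by exchanging the blocks. Put
$$
\vartheta(\zeta;z)=\prod_{j=0}^{k-1}\theta_p\big(t^je(\zeta\pm z)\big).
$$
As a function of $z$, this belongs to $\mathcal T_k$.

**Lemma 4.2.** *For $x\in D_n$, there is a factor $C=C(x)$ such that*
$$
G(x\pm\delta a_i)=\begin{cases}C\,\vartheta(z_8-n\delta;z_i)&(i=1,2,3),\\ C\,\vartheta(z_7-n\delta;z_i)&(i=4,5,6),\end{cases}\qquad
G(x\pm\delta a_7)=C\prod_{i=1}^3\vartheta(z_8-n\delta;z_i).
$$

*Proof.* Write $w=t^jT_rT_s$. A pair from different blocks contributes $\Gamma^+(q^{\pm1/2}w)$ in every case.

A pair within a block contributes either $\Gamma^+(w)^2$ or $\Gamma^+(q^{\pm1}w)=\Gamma^+(w)^2\theta_p(w/q)$. For $a_1$, the second alternative occurs for the pairs $\{4,5\}$ and $\{6,7\}$, where $T_rT_s/q=e(z_8-n\delta\pm z_1)$. The other horizontal vectors behave in the same way. For $a_7$, the second alternative occurs for all six pairs of the second block. ∎

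**Theorem 4.3.** *The function $\tau_0=G|_{D_0}$ is $W$-invariant. It satisfies $(\mathrm{II})_0$ under the boundary condition, with $F(z)$ proportional to $\vartheta(z_7;z)$.*

*Proof.* Invariance follows from Lemma 4.1, so it suffices to treat the frame (4.1). On $D_0$ we have $z_7+z_8=\varpi-(k-1)\kappa$. Hence $\theta_p(p/w)=\theta_p(w)$ gives $\vartheta(z_7;z)=\vartheta(z_8;z)$.

By Lemma 4.2, the function $F(z)=C\vartheta(z_7;z)$ interpolates the six horizontal products. It vanishes at $z_7$ and at $z_8$, as the boundary condition requires. ∎

The equations centred at negative levels hold trivially.

## 5 The construction of the τ-functions on $D_1$

### 5.1 The Selberg integral and its contiguity relations

For $|u_r|<1$, the integral (1.1) is taken over the unit torus. It continues meromorphically in all its parameters [10, Section 10].

For $x\in D_1$ we have $T=u$ and $t^{2k-2}u_0\cdots u_7=p^2q^2$. Under this condition, Rains's transformation [10, Theorem 9.7] states that
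$$
I(u)=\prod_{j=0}^{k-1}{\prod}'\,\Gamma(t^ju_ru_s)\cdot I(u_0/v,\dots,u_3/v,u_4v,\dots,u_7v),\qquad v^2=\frac{t^{k-1}u_0u_1u_2u_3}{pq}. \tag{5.1}
$$
The substitution on the right is $\rho$. We define
$$
\tau_1(x)=e\Big(-\frac{k(x|x)}{2\delta}\Big)\,G(x)\,I(u)\qquad(x\in D_1). \tag{5.2}
$$

**Theorem 5.1.** *The function $\tau_1$ is $W$-invariant, and $(\tau_0,\tau_1)$ satisfies $(\mathrm I)_{1/2}$.*

*Proof.* Invariance follows from (5.1) and Lemma 4.1. It remains to treat the frame $\{\pm v_i\}$ with centre $x\in D_{1/2}$.

The product $G(x\pm\delta v_i)$ does not depend on $i$, since $(v_r+v_s-\phi|v_i)$ is always $\frac12$ or $-\frac12$. Replacing $u_i$ by $qu_i$ multiplies the integrand of (1.1) by $u_i^k\prod_l\psi_p(u_i,w_l)$. The exponential in (5.2) cancels the factor $u_i^k$.

Therefore $\tau(x\pm\delta v_i)$ equals $F(x_i)$ times a factor independent of $i$, where $F(z)$ is the integral (1.1) with $\prod_l\psi_p(e(z),w_l)$ inserted. This $F$ lies in $\mathcal T_k$. ∎

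For this frame, the resulting equations are the linear recurrences of [6, Section 3].

### 5.2 Further solutions

A *gauge* is a function on $O$ of the form
$$
g(x+\delta\mu)=g_0\,\chi(\mu)\,c^{(\mu|\mu)/2},
$$
where $\chi$ is a character of $L$. The product of its values at two opposite points of a frame does not depend on the pair chosen. Multiplication by a gauge therefore preserves (2.3).

**Lemma 5.2.** *Suppose that $h:L_0\to K^\times$ satisfies*
$$
h(\mu+\beta+\gamma)\,h(\mu)=h(\mu+\beta)\,h(\mu+\gamma)
$$
*for all orthogonal roots $\beta,\gamma$. Then $h$ extends to a gauge whose values are fixed Laurent monomials in the values of $h$.*

*Proof.* Put $r_\beta(\mu)=h(\mu+\beta)/h(\mu)$. The roots orthogonal to $\beta$ generate $L_0\cap\beta^\perp$. So $r_\beta(\mu)$ depends only on $(\beta|\mu)$.

Let $(\beta|\gamma)=1$. The quantity $r_\beta(\mu+\gamma)/r_\beta(\mu)=r_\gamma(\mu+\beta)/r_\gamma(\mu)$ is a function of $(\beta|\mu)$ alone, and also of $(\gamma|\mu)$ alone. These two integers can be prescribed independently, so the quantity is constant.

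By connectedness, $r_\beta(\mu)=r_\beta(0)c^{(\beta|\mu)}$ with the same $c$ for all $\beta$. Hence $\chi(\mu)=h(\mu)c^{-(\mu|\mu)/2}/h(0)$ is a character of $L_0$. Extend it to $L=L_0\oplus\mathbb Z(v_0+v_1)$ by $\chi(v_0+v_1)=1$. ∎

We now translate by a period, as in [7, Section 2]. For $\lambda\in L_0$ and $x\in D_0\cup D_1$, put
$$
\sigma(x)=e(kS(x))\,\tau(x+\varpi\lambda),\qquad S(x)=\frac{(\lambda|x)\,(x|x+\varpi\lambda)}{2\delta^2}.
$$

**Proposition 5.3.** *The restriction of $\sigma/\tau_0$ to $O_0$ extends to a gauge $g$. The function $\Psi_\lambda=\sigma/g$ on $O_1$, together with $\tau_0$, satisfies $(\mathrm I)_{1/2}$.*

*Proof.* For any frame, the numbers $m_i=(a_i|\lambda)$ lie in $\frac12\mathbb Z$ and are congruent modulo $\mathbb Z$. We have
$$
S(x+\delta a_i)+S(x-\delta a_i)=2S(x)+(\lambda|x)+2m_iz_i+m_i^2\varpi .
$$
Let $F$ be the function in (2.3) for the centre $x+\varpi\lambda$. The function
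$$
\widetilde F(z)=e\big(k(2m_iz+m_i^2\varpi)\big)\,F(z+m_i\varpi)
$$
does not depend on $i$, and it lies in $\mathcal T_k$. Up to a common factor, $\sigma(x\pm\delta a_i)=\widetilde F(z_i)$. So $\sigma$ satisfies $(\mathrm I)_{1/2}$.

For a frame of type $(\mathrm{II})_0$, Theorem 4.3 shows that $\widetilde F$ has the same zeros as $\vartheta(z_7;z)$, so the two are proportional. Hence the product of $\sigma/\tau_0$ over $x\pm\delta a_i$ is the same for all horizontal $a_i$. Applied to the vectors $\frac12(\beta\pm\gamma)$, this is the hypothesis of Lemma 5.2. ∎

We write $\Psi_j$ for $\Psi_{v_j-v_0}$. Thus $\Psi_0=\tau_1$.

**Lemma 5.4.** *For $k=1$, no two of $\Psi_0,\dots,\Psi_7$ are proportional on a generic orbit.*

*Proof.* Take the frame $\{\pm v_i\}$ with centre $x\in D_{1/2}$, and put $u'=(u_0/p,u_1,\dots,u_7)$. The product of the $u'_r$ is $pq$. By the two preceding proofs, the interpolating function for $\Psi_j$ is a nonzero multiple of
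$$
F_j(z)=\int\psi_p(e(z),w)\,\theta_q(u_j'w^\pm)\,d\mu_{u'}(w).
$$
Writing the determinant as a double integral gives, up to sign,
$$
F_j(z)F_l(z')-F_j(z')F_l(z)=[z\pm z']\,u_j'u_l'\,\psi_q(u_j',u_l')\cdot\frac12\iint\frac{d\mu_{u'}(w)\,d\mu_{u'}(w')}{\Gamma(w^\pm w'^\pm)} .
$$
By the type I evaluation [10, Corollary 3.2], the last factor equals $\prod_{r<s}\Gamma(u'_ru'_s)$, which is generically nonzero. ∎

## 6 The hypergeometric τ-functions on $D_n$

**Theorem 6.1.** *Let $1\le k\le5$.*

1. *There is a unique meromorphic τ-function of rank $k$ on $\bigsqcup_{n\in\mathbb Z}D_n$ that vanishes for $n<0$, with $\tau_0=G$ and $\tau_1$ given by (5.2). For every $n\ge0$, the function $\tau_n$ is $W(E_7)$-invariant and not identically zero.*

2. *On a generic orbit $O$, the functions $\Psi_0,\dots,\Psi_k$ are linearly independent. Every combination $\sum_{j=0}^kc_j\Psi_j$ is the first level of a τ-function of rank $k$ with the same $\tau_0$ and the same boundary condition. Its values on $O_n$ are homogeneous polynomials of degree $n$ in $c=(c_0,\dots,c_k)$.*

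*Proof.* Call two points of $O_m$ *adjacent* if they differ by $\delta$ times a root. Treat the $c_j$ as indeterminates and apply Proposition 3.2 repeatedly. We prove the following by induction on $m$:

$(*)_m$ The values on $O_m$ are nonzero forms of degree $m$ in $c$, and values at adjacent points are coprime.

The statement $(*)_0$ is trivial. Suppose that $(*)_{m-1}$ and $(*)_m$ hold, and let $X\in O_{m+1}$. Apply (3.2) to two roots $\beta,\gamma$ with $(\beta|\gamma)=1$. It shows that $\tau(X)$ times either of two adjacent values on $O_{m-1}$ is a form of degree $2m$. These two values are coprime, so $\tau(X)$ is a form of degree $m+1$. This is the coprimality argument familiar from [12]. What remains is to prove nonvanishing and coprimality at each level.

*Step 1: rank one.* Fix a generic orbit, and let $U$ be the space of solutions of $(\mathrm I)_{1/2}$ with the given $\tau_0$. By transitivity, any three mutually adjacent points of $O_1$ occur together in an equation of type I. So a solution vanishing at two adjacent points vanishes at all their common neighbours. By connectedness, it vanishes everywhere. With Lemma 5.4, this gives $\dim U=2$ and proves $(*)_1$.

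Now let $m\ge1$, and suppose that the values at two adjacent points of $O_{m+1}$ have a common zero in $U\setminus\{0\}$. The two points are $x+\delta a_7$ and $x+\delta a_8$ for some frame of type $(\mathrm{II})_m$. At that zero, $F\in\mathcal T_1$ vanishes at $z_7$ and $z_8$. Since $[z_7-z_8]\neq0$ and $[z_7+z_8]=[\varpi+m\delta]\ne0$, we get $F=0$.

Then $\tau$ vanishes at one of $x\pm\delta a_1$ and at one of $x\pm\delta a_2$. These two points are adjacent, which contradicts $(*)_m$. This proves $(*)_{m+1}$ for $k=1$. From now on, a hat marks objects of rank one.

*Step 2: the limit $t\to1$.* Let $k\geq2$. Take a generic $x$ with $(\phi|x)=\varpi$, with $|u_0|$ of order $|p|^{9/8}$ and the other $|u_r|$ of order $|p|^{1/8}$. Use the base point $x-\frac12(k-1)\kappa\phi\in D_0$, and let $\kappa\to0$ along the positive imaginary axis.

Each value of $\tau$ is computed from finitely many initial values. If $|p|$ is small enough, all the integrals that occur in them are taken over the unit torus. For $|w|=1$ and $0<t<1$ we have $|1-w|\le2|1-tw|$. So $\Gamma(tw^\pm)/\Gamma(w^\pm)$ stays bounded as $t\to1$, and it tends to $1$ almost everywhere. Dominated convergence, together with the monomial form of the gauge in Lemma 5.2, gives
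$$
\tau_0\longrightarrow\hat\tau_0^{\,k},\qquad \Psi_j\longrightarrow\hat\Psi_j^{\,k}/k! . \tag{6.1}
$$

*Step 3: general rank.* By Lemma 5.4, the powers $\hat\Psi_0^k,\dots,\hat\Psi_k^k$ form a basis of $\operatorname{Sym}^kU$. Factor
$$
\frac1{k!}\sum_jc_j\hat\Psi_j^{\,k}=\chi_1\cdots\chi_k,\qquad\chi_i\in U.
$$
Let $R$ be the product of the $k$ τ-functions of rank one whose first levels are $\chi_1,\dots,\chi_k$. It is a τ-function of rank $k$ with the limiting initial data (6.1).

For a nonzero linear form $\ell$ on $U$, the product $\ell(\chi_1)\cdots\ell(\chi_k)$ is a nonzero linear form in $c$. Non-proportional forms $\ell$ give non-proportional results. For $X\in O_m$ with $m\geq1$, the value $R(X)$ is the product of these linear forms over the linear factors $\ell$ of $\hat\tau(X)$. By Step 1, $R$ satisfies $(*)_m$ for every $m$.

We now carry the convergence $\tau(X)\to R(X)$ along with the induction. It holds at levels $0$ and $1$ by (6.1). It passes to level $m+1$, because both functions satisfy (3.2) and the divisor in that equation has a nonzero limit.

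For forms of fixed degree, being nonzero and being coprime are Zariski-open conditions on the coefficients. The coefficients of $\tau(X)$ lie in $K$, and both conditions hold in the limit. So they hold over $K$, and $(*)_m$ follows for every $m$.

The bilinear equations are now polynomial identities in $c$, so they hold for all values of $c$. Any $k+1$ mutually adjacent points of $O_1$ give pairwise non-proportional linear forms on $U$. The limits (6.1) are therefore linearly independent, and so are $\Psi_0,\dots,\Psi_k$. This proves (2).

*Step 4: the invariant solution.* Put $c=(1,0,\dots,0)$. The values on $O_m$ tend to $\hat\tau^k/k!^m$, where $\hat\tau$ has first level $\hat\Psi_0$. By Step 1, $\hat\tau$ cannot vanish at two adjacent points. By induction, (3.2) therefore defines meromorphic functions $\tau_m$ on $D_m$, none of which is identically zero. The same equation gives uniqueness.

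For $w\in W$, the function $\tau(wx)$ is a τ-function with the same initial data, by Theorems 4.3 and 5.1. Hence it equals $\tau(x)$. ∎

**Remark 6.2.** For $k=1$, part (1) is the result of [6, 7]. For $k\ge2$ and generic $t$, the solution is not a product of meromorphic τ-functions of rank one. One of the factors would vanish on $D_{-1}$ but not on $D_0$. As in Step 1, this forces $[(\phi|x)]=0$ on $D_0$.

**Remark 6.3.** For $k\le4$, the horizontal part of $(\mathrm{II})_1$ is a $(k+2)$-term quadratic relation among Selberg integrals with arbitrary $t$. For $k=6$, Theorem 5.1 still holds. However, six values no longer determine $F$, so Proposition 3.2 does not apply.

## 7 A Pfaffian formula for the τ-functions of rank two

Let $k=2$. Introduce the skew-symmetric kernel
$$
\epsilon(w,w')=\psi_q(w,w')\,\Gamma(tw^\pm w'^\pm)
$$
and the integrals
$$
I_n(T)=\frac1{2^nn!}\int\prod_{1\le i<j\le2n}\psi_p(w_i,w_j)\prod_{l=1}^n\epsilon(w_{2l-1},w_{2l})\prod_{i=1}^{2n}d\mu_T(w_i).
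$$
Then $I_0=1$ and $I_1=I$.

To write $I_n$ as a Pfaffian, put
$$
f_i(w)=\prod_{l=0}^{i-1}\psi_p(q^lT_0,w)\prod_{l=0}^{2n-2-i}\psi_p(q^lT_1,w)\qquad(0\le i<2n).
$$
The determinant $\det(f_i(w_j))$ is a constant multiple of $\prod_{i<j}\psi_p(w_i,w_j)$. The constant is found by setting $w_j=q^{j-1}T_0$, which makes the matrix triangular. De Bruijn's formula [13] then gives
$$
I_n(T)=\frac{\operatorname{Pf}\Big(\displaystyle\iint f_i(w)f_j(w')\,\epsilon(w,w')\,d\mu_T(w)\,d\mu_T(w')\Big)_{0\le i,j<2n}}{\displaystyle\prod_{l,m\ge0,\ l+m\le2n-2}\psi_p(q^mT_1,q^lT_0)}. \tag{7.1}
$$

Up to a monomial, multiplying $d\mu_T$ by $f_i$ replaces $(T_0,T_1)$ by $(q^iT_0,q^{2n-1-i}T_1)$. So (7.1) is a Pfaffian of Casorati type. After antisymmetrization, each entry is the integral (1.1) with a holomorphic symmetric factor inserted. It continues meromorphically with the same contours.

**Theorem 7.1.** *For $k=2$, the τ-function of Theorem 6.1(1) is given by*
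$$
\tau_n(x)=\Big(\frac pt\Big)^{n(n-1)}e\Big(-\frac{n(x|x)}{\delta}\Big)\,G(x)\,I_n(T)\qquad(x\in D_n,\ n\ge0). \tag{7.2}
$$

*Proof.* The formula holds for $n=0,1$. For $n\ge1$, it suffices to check that (7.2) satisfies (1.2) for the frame (4.1) and $J=\{1,2,3,7\}$, since that equation determines $\tau_{n+1}$.

Let $x\in D_n$, and put
$$
\zeta=z_8-n\delta,\qquad A=e(z_7),\qquad B=e(\zeta),\qquad y_s=e(x_s-n\delta/2)\quad(s=4,\dots,7).
$$
Then $AB=p/t$ and $y_4y_5y_6y_7=B^2$.

*The integrals.* At $x+\delta a_7$, the parameter vector $T$ is $T^0=(T_0,\dots,T_3,y_4,\dots,y_7)$. At $x-\delta a_7$, all four $y_s$ are multiplied by $q$. At $x+\delta a_1$, the parameters $y_4,y_5$ are multiplied by $q$, and at $x-\delta a_1$ the parameters $y_6,y_7$ are. The vectors $a_2$ and $a_3$ give the other two splittings.

For an even subset $E\subset\{4,5,6,7\}$, let $Z_E$ be the integral $I_{n+1-|E|/2}(T^0)$ with $\prod_i\prod_{s\in E}\psi_p(y_s,w_i)$ inserted. Write $\mathcal I(x)=I_{\nu(x)}(T(x))$. By (2.1),
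$$
\mathcal I(x\pm\delta a_7)=B^{4n-4}Z_\emptyset Z_{4567},\qquad \mathcal I(x\pm\delta a_1)=B^{4n}Z_{45}Z_{67}, \tag{7.3}
$$
and similarly for $a_2$ and $a_3$.

On the $(2n+2)$-dimensional space $\mathcal T_{2n+1}$, let $\mathrm{ev}_w$ denote evaluation at the point $z$ with $e(z)=w$. Choose the volume form so that
$$
\mathrm{ev}_{w_1}\wedge\dots\wedge\mathrm{ev}_{w_{2n+2}}=\prod_{i<j}\psi_p(w_i,w_j)\,\mathrm{vol}.
$$
Let $\omega=\frac12\iint\epsilon(w,w')\,\mathrm{ev}_w\wedge\mathrm{ev}_{w'}\,d\mu_{T^0}(w)\,d\mu_{T^0}(w')$. With $m=n+1-|E|/2$, we have
$$
\langle E\rangle:=\frac1{\mathrm{vol}}\Big(\bigwedge_{s\in E}\mathrm{ev}_{y_s}\Big)\wedge\frac{\omega^m}{m!}=Z_E\prod_{r<s\text{ in }E}\psi_p(y_r,y_s).
$$
The four-term Pfaffian identity, valid for every two-form and any four covectors [14], reads
$$
\langle\emptyset\rangle\langle4567\rangle=\langle45\rangle\langle67\rangle-\langle46\rangle\langle57\rangle+\langle47\rangle\langle56\rangle .
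$$
Its coefficients are
$$
\begin{aligned}
\psi_p(y_4,y_5)\psi_p(y_6,y_7)&=[\zeta\pm z_1][z_2\pm z_3],\\
\psi_p(y_4,y_6)\psi_p(y_5,y_7)&=[\zeta\pm z_2][z_1\pm z_3],\\
\psi_p(y_4,y_7)\psi_p(y_5,y_6)&=[\zeta\pm z_3][z_1\pm z_2].
\end{aligned}
$$
Together with (7.3), this gives
$$
B^4\prod_{i=1}^3[\zeta\pm z_i]\cdot\mathcal I(x\pm\delta a_7)=\sum_{i=1}^3\frac{[\zeta\pm z_i]\,\mathcal I(x\pm\delta a_i)}{\prod_{j\le3,\,j\ne i}[z_i\pm z_j]}. \tag{7.4}
$$

*The normalization.* Since $tB=p/A$, we have
$$
\vartheta(\zeta;z)=AB\,[\zeta\pm z][z_7\pm z].
$$
The two elementary factors in (7.2) contribute the same amount for $a_1,a_2,a_3$. For $a_7$, they contribute this amount times $(AB)^2A^{-4}$. By Lemma 4.2, there is therefore a common factor $C'$ with
$$
\begin{aligned}
\tau(x\pm\delta a_i)&=C'\,[\zeta\pm z_i][z_7\pm z_i]\,\mathcal I(x\pm\delta a_i)\qquad(i=1,2,3),\\
\tau(x\pm\delta a_7)&=C'B^4\prod_{i=1}^3[\zeta\pm z_i][z_7\pm z_i]\cdot\mathcal I(x\pm\delta a_7).
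\end{aligned}
$$
Substituting these into (7.4) and using $[z_i\pm z_7]=-[z_7\pm z_i]$ gives (1.2). ∎

The $W(E_7)$-invariance in Theorem 6.1, combined with Lemma 4.1, gives a transformation formula for the Pfaffian.

**Corollary 7.2.** *Suppose that $t^2q^{2n-2}T_0\cdots T_7=p^2q^2$, and put $v^2=tq^{n-1}T_0T_1T_2T_3/pq$. Then*
$$
I_n(T)=\prod_{l=0}^{n-1}{\prod}'\,\Gamma(q^lT_rT_s)\,\Gamma(tq^lT_rT_s)\cdot I_n(T_0/v,\dots,T_3/v,T_4v,\dots,T_7v).
$$

**Remark 7.3.** For $t=q^{1/2}$, the kernel is $\epsilon=\psi_q(w,w')/\theta_q(q^{1/2}ww'^\pm)$. By [6, Section 2], its Pfaffian equals $t^{n(n-1)}\prod_{i<j}\epsilon(w_i,w_j)$. So $I_n$ becomes a multiple of the $2n$-fold Selberg integral, and (7.2) is Rains's solution for that value of $t$. At the other end, Step 4 in Section 6 shows that as $t\to1$ the solution tends, up to a gauge, to the square of the hypergeometric τ-function of [6, 7].
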